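\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Optimal subelliptic estimates]{Optimal subelliptic estimates for complex vector fields at generic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eZ}{\epsilon_{\mathfrak{Z}}}
\newcommand{\Co}{\mathcal{C}^{\infty}_0}
\DeclareMathOperator{\re}{Re}
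\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\begin{abstract}
To an arbitrary distribution of smooth complex vector fields we attach, at each point, a number defined by its commutation relations. We prove the subelliptic estimate with every smaller gain, and show that on an open dense set this number is exactly the optimal gain. On the same set we determine all enthralled real vector fields. The theorem of Altomani, Hill, Nacinovich and Porten follows with the best possible exponent, while their conjecture on enthralled vector fields fails on a $CR$ manifold of dimension eight. Finally we show that the optimal gains occurring on open sets are precisely $1$, $\frac12$ and the rational numbers in $(0,\frac13]$.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
This paper determines, at the points of an open dense set, whether a system of complex vector fields is subelliptic and how many derivatives it gains. Let $\fZ$ be a distribution of complex vector fields on a smooth real manifold $M$, that is, any $\mathcal C^\infty(M)$-module of smooth complex vector fields. We study the estimate
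\begin{equation}\label{eq:sub}
\|u\|_\epsilon^2\le C\Big(\sum_{j=1}^n\|L_ju\|_0^2+\|u\|_0^2\Big),\qquad u\in\Co(U),
\end{equation}
where $U\Subset M$ is open, $L_1,\dots,L_n\in\fZ$, and $\epsilon\in(0,1]$ is the \emph{gain}. We also look for the real vector fields $X$ which, in the terminology of \cite{AHNP}, are \emph{enthralled} by $\fZ$. This means that, for some $\epsilon>0$,
\begin{equation}\label{eq:ent}
\|Xu\|_{\epsilon-1}^2\le C\Big(\sum_{j=1}^n\|L_ju\|_0^2+\|u\|_0^2\Big),\qquad u\in\Co(U).
\end{equation}

For real $L_j$, H\"ormander's bracket condition \cite{H67} of step $r$ gives the optimal gain $1/r$ (see \cite{RS}). For complex $L_j$ there are characterizations of the gain $\frac12$ (see \cite{H66}) and of subellipticity for a single operator (see \cite[Ch.~XXVII]{H85}). There is also a theory of maximal estimates with respect to a prescribed family of weighted real vector fields \cite{HeN85,AMY,Mo}. In general, however, the complex bracket condition is not sufficient for \eqref{eq:sub} (see \cite{Ko,Ch}), and the gain at a singular point is a delicate matter even for tube systems \cite{JT,DH}.

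The closest work to ours is that of Altomani, Hill, Nacinovich and Porten, which extends \cite{HiN}. Let $\mathbb A_\fZ$ be the set of real vector fields that satisfy \eqref{eq:ent} locally with $\epsilon=1$. Let $\mathfrak T_\fZ$ be the distribution spanned by the commutators
\begin{equation}\label{eq:com}
[X_1,[X_2,\dots,[X_r,Z+\bar Z]\dots]],\qquad r\ge0,\quad X_i\in\mathbb A_\fZ,\quad Z\in\fZ .
\end{equation}
By \cite[Corollary 1.15]{AHNP}, $\fZ$ is subelliptic wherever $\mathfrak T_\fZ$ spans the tangent space. If $r\le h$ suffices, their proof yields the gain $2^{-h-1}$. They conjectured that, on a dense open set, $\mathfrak T_\fZ$ contains all enthralled real vector fields. Nacinovich and Porten \cite[\S3]{NP} later obtained regularity of solutions when certain drift vector fields are also allowed among the $X_i$.

We replace these conditions by a system of inequalities. A \emph{gauge} assigns a size to each germ of a complex vector field, subject to one rule for linear combinations, one for brackets and one for Levi forms. The number $\eZ(p)$ measures how small a normalized gauge can be on $\fZ$. Theorem~\ref{thm:A} gives \eqref{eq:sub} near every point $p$ for all $\epsilon<\eZ(p)$. It contains the results just quoted, and improves $2^{-h-1}$ to the sharp value $\frac1{2h}$.

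Our main result, Theorem~\ref{thm:B}, says that on an open dense set \eqref{eq:sub} holds near $p$ \emph{if and only if} $\epsilon\le\eZ(p)$, and it identifies the enthralled vector fields there. No integrability, rank or analyticity assumption is made. The proof shows that at these points the only obstruction to an estimate is a strictly pseudoconvex nilpotent model. The restriction to a dense open set cannot be dropped from the necessity statement (Remark~\ref{rmk:miz}).

The results are stated in \S\ref{sec:1}. In \S\ref{sec:2} we show that the extremal gauges are generically given by flags of vector bundles. The estimates are proved in \S\ref{sec:3}. There we borrow from \cite{RS} the lifting to a free nilpotent group, from \cite{H67} the use of moduli of continuity along flows, and we apply the theorem of Helffer and Nourrigat \cite{HeN79}. The new point is that the maximality of a gauge forces Rockland's condition. The converse, in \S\ref{sec:4}, combines the rescaling of \cite{RS,NSW} with complex phases in the manner of \cite{H60}.

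In \S\ref{sec:5} we turn to homogeneous $CR$ manifolds. We find all optimal gains that can occur on an open set, and we disprove the conjecture of \cite{AHNP} by an example which is everywhere subelliptic although $\mathfrak T_\fZ$ spans no tangent space.

\section{Gauges and subelliptic systems}\label{sec:1}
Let $m=\dim M$. We write $\mathfrak X_p$ for the space of germs at $p$ of smooth complex vector fields, and $\fZ_p$ for the germs of the elements of $\fZ$.

\begin{defn}
We say that $\fZ$ is \emph{subelliptic at $p$ with gain $\epsilon$} if \eqref{eq:sub} holds for some neighborhood $U$ of $p$ and some $L_1,\dots,L_n\in\fZ$. A real germ $X\in\mathfrak X_p$ is \emph{enthralled at $p$} if \eqref{eq:ent} holds in the same sense for some $\epsilon>0$.
\end{defn}

Clearly \eqref{eq:sub} implies \eqref{eq:ent}, with the same $\epsilon$, for every $X$.

Fix a chart at $p$. A set $\cV\subset\mathfrak X_p$ is \emph{admissible} if it contains the coordinate vector fields $\partial_1,\dots,\partial_m$ and contains, with each $Z$, also $\bar Z$, $\re Z$, $\im Z$ and $[Z,\bar Z]$. Since $[Z,\bar Z]$ is purely imaginary, every finite set of germs lies in a finite admissible set.

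\begin{defn}
A \emph{gauge} on an admissible set $\cV$ is a function $\nu:\cV\to[0,\infty)$ that obeys the following \emph{rules} whenever the germs involved belong to $\cV$. Here $\nu^*(Z)=\max\{\nu(Z),\nu(\bar Z)\}$.
\begin{itemize}
\item[(G1)] If $V=\sum_{j=1}^rf_jZ_j$ with smooth $f_j$, then $\nu(V)\le\max_j\nu(Z_j)$.
\item[(G2)] $\nu([Z,W])\le\max\{\nu(Z)+\nu^*(W),\ \nu^*(Z)+\nu(W)\}$.
\item[(G3)] If $\sum_{j=1}^r[Z_j,\bar Z_j]=W-\bar W$, then for each $k$
\[\nu(\bar Z_k)\le\max\{\nu(Z_1),\dots,\nu(Z_r),\tfrac12\nu(W)\}.\]
\end{itemize}
We set $|\nu|=\max_\cV\nu$ and $\nu(\fZ)=\sup_{\cV\cap\fZ_p}\nu$.
\end{defn}

One may think of $\lambda^{\nu(Z)}$ as the size of $Z$ on a function oscillating with frequency $\lambda$. Rule (G3) reflects the integrations by parts used in \cite{HiN,Ko,AHNP}. By (G1), the maximum $|\nu|$ is attained on any frame contained in $\cV$. The rules also give
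\begin{equation}\label{eq:star}
\begin{gathered}
\nu^*(Z)=\max\{\nu(\re Z),\nu(\im Z)\},\qquad \nu^*([Z,W])\le\nu^*(Z)+\nu^*(W),\\
\nu^*(Z)\le\max\{\nu(Z),\tfrac12\nu([Z,\bar Z])\}.
\end{gathered}
\end{equation}
For the last inequality take $Z_1=Z_2=Z$ and $W=[Z,\bar Z]$ in (G3).

Nonnegative constants are gauges. Positive multiples, pointwise limits and suprema of bounded families of gauges are gauges. This justifies the next definition.

\begin{defn}
For $0\le\epsilon\le1$, an \emph{$\epsilon$-gauge} is a gauge with $|\nu|\le1$ and $\nu(\fZ)\le\epsilon$. We denote by $\nu^\cV_\epsilon$ the greatest $\epsilon$-gauge on $\cV$, and by $\nu_{p,\epsilon}$ the greatest one on $\mathfrak X_p$. Both are $\ge\epsilon$. We also set
\begin{equation}\label{eq:eps}
\eZ(p)=\inf\{\nu(\fZ)\mid \nu\text{ is a gauge on }\mathfrak X_p,\ |\nu|=1\}.
\end{equation}
\end{defn}

\begin{thm}\label{thm:A}
Let $p$ be any point of $M$.
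\begin{enumerate}
\item $\fZ$ is subelliptic at $p$ with every gain $\epsilon<\eZ(p)$.
\item If $\delta>0$ and all gauges on some finite admissible set satisfy $\delta|\nu|\le\nu(\fZ)$, then $\fZ$ is subelliptic at $p$ with gain $\delta$.
\item Every real germ $X$ with $\nu_{p,0}(X)<1$ is enthralled at $p$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:B}
There is an open dense subset $M'$ of $M$, on which $\eZ$ is locally constant, such that for all $p\in M'$:
\begin{enumerate}
\item $\fZ$ is subelliptic at $p$ with gain $\epsilon>0$ if and only if $\epsilon\le\eZ(p)$;
\item a real germ $X$ is enthralled at $p$ if and only if $\nu_{p,0}(X)<1$.
\end{enumerate}
Locally on $M'$, the enthralled germs are the sections of a smooth subbundle of $TM$.
\end{thm}

\begin{thm}\label{thm:C}
The values of $\eZ$ on $M'$ belong to
\[\{\tfrac12,1\}\cup\big(\mathbb Q\cap[0,\tfrac13]\big),\]
and only finitely many are possible for a given $m$. Each positive number in this set is the optimal gain, at every point, of the $(0,1)$ vector fields of a homogeneous $CR$ manifold.
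\end{thm}

We first compare these statements with the known conditions.

\begin{cor}\label{cor:h}
Let $h\ge1$. If the commutators \eqref{eq:com} with $r\le h$ span $T_pM$, then $\fZ$ is subelliptic at $p$ with gain $\frac1{2h}$.
\end{cor}
\begin{proof}
Choose a frame at $p$ among these commutators. We may add to $\fZ$ the finitely many $X_i$ that occur, as this does not affect \eqref{eq:sub}. Let $\cV$ be finite and admissible, and contain the frame and all vector fields from which it is built. For a gauge on $\cV$ with $e=\nu(\fZ)$, we get from \eqref{eq:star} that $|\nu|\le he+\max\{e,\frac12|\nu|\}$. Hence $|\nu|\le2he$, and Theorem~\ref{thm:A}(2) applies.
\end{proof}

By Proposition~\ref{prop:sharp} below, this gain is best possible for every $h$.

\begin{rmk}\label{rmk:NP}
In \cite[\S3]{NP} the $X_i$ of \eqref{eq:com} range over the Lie algebra generated by the real and imaginary parts of those $Z_j,W\in\fZ$ that satisfy an identity as in (G3). The gauge $\nu_{p,0}$ vanishes on this algebra. If the resulting commutators span $T_pM$, then $|\nu_{p,0}|\le\frac12|\nu_{p,0}|$. Thus $\eZ(p)>0$, by Lemma~\ref{lem:basic}(3) below.
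\end{rmk}

\begin{rmk}\label{rmk:miz}
In general $M'\ne M$. Let $\fZ$ be generated by $Z=\partial_y+iy^2\partial_t$ on $\RR^2$. It is subelliptic at $0$ with gain $\frac13$ (see \cite[Ch.~XXVII]{H85}). Give $y,t$ the weights $1,3$, let $\operatorname{ord}$ be the weighted order of vanishing at $0$, and for $V=fZ+g\partial_t$ put
\[\nu(V)=\max\{0,3-\operatorname{ord}g\},\qquad o(V)=\max\{\nu(V),1-\operatorname{ord}f\}.\]
Then $\nu$ obeys (G1), $\nu^*=o$, and $o([V,W])\le o(V)+o(W)$. We have $\nu(V)=o(V)$ unless $V=cZ+V'$ with a constant $c\neq0$ and $o(V')=0$. The bracket of two such exceptional germs has $o\le1$, which gives (G2). Rule (G3) needs checking only when all $\nu(Z_j)=0$ and some $Z_j$ is exceptional. In that case $o([Z,\bar Z])=2$ forces $\nu(W)\ge2$. So $\nu$ is a gauge, and $\eZ(0)=0$.
\end{rmk}

\section{The gauges \texorpdfstring{$\nu_{p,\epsilon}$}{nu}}\label{sec:2}
Each rule bounds one value $\nu(V)$, its \emph{left side}, by the maximum of finitely many \emph{terms} of the form $\nu(Z)$, $\nu(Z)+\nu(W)$ or $\frac12\nu(W)$. On a finite set $\cV$ there are only finitely many distinct rules.

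\begin{lem}\label{lem:basic}
\begin{enumerate}
\item $\nu_{p,\epsilon}$ is the decreasing limit of the $\nu^\cV_{\epsilon'}$, as $\cV$ increases through the finite admissible sets and $\epsilon'$ decreases through the rationals in $(0,1]\cap[\epsilon,1]$. These $\nu^\cV_{\epsilon'}$ have rational values.
\item For each vector field $V$, the function $p\mapsto\nu_{p,\epsilon}(V)$ is upper semicontinuous.
\item $|\nu_{p,\epsilon}|=\epsilon/\eZ(p)$ if $\epsilon<\eZ(p)$, and $|\nu_{p,\epsilon}|=1$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Restriction shows that the family decreases and stays above $\nu_{p,\epsilon}$. Its limit is an $\epsilon$-gauge, because each rule involves finitely many germs. The $\epsilon'$-gauges on $\cV$ form a finite union of rational polytopes, obtained by choosing one term in each rule. The greatest one is a vertex of one of them.

(2) The finitely many identities behind the rules on a finite $\cV$ persist near $p$. So, after choosing representatives,
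\begin{equation}\label{eq:persist}
\nu_{q,\epsilon}(V)\le\nu^\cV_{\epsilon'}(V)\quad\text{for }V\in\cV,\ \epsilon'\ge\epsilon\text{ and $q$ near $p$}.
\end{equation}
Now use (1).

(3) For $\epsilon>0$ this follows by rescaling the gauges in \eqref{eq:eps}. For $\epsilon=0$ it follows by passing to the limit in (1).
\end{proof}

Given a gauge, call a rule \emph{tight} if it is an equality, and call a term \emph{active} if it attains the maximum. A set $\cB\subset\cV$ is \emph{self-supporting} if every tight rule with left side $\nu(V)$, $V\in\cB$, has an active term that involves only elements of $\cB$.

\begin{lem}\label{lem:raise}
Let $\nu$ be a gauge with values in a finite set $A$, and let $\cB$ be self-supporting. Then $(1+\eta\mathbf 1_\cB)\nu$ is a gauge for $0\le\eta\le\eta_0$, where $\eta_0>0$ depends only on $A$.
\end{lem}
\begin{proof}
No term decreases, so only the rules with $V\in\cB$ matter. The strict ones persist for small $\eta$. In a tight one, the left side and one active term are both multiplied by $1+\eta$.
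\end{proof}

\begin{defn}
A \emph{regular gauge} $\mu$ on an open set $U$ is given by smooth subbundles $E_1\subsetneq\dots\subsetneq E_k=T^\CC U$, where $E_1$ may be zero, and numbers $0\le a_1<\dots<a_k$, such that for all $q\in U$
\[\mu_q(V)=\min\{a_i\mid V\text{ is a germ of a section of }E_i\}\]
is a gauge on $\mathfrak X_q$.
\end{defn}

\begin{prop}\label{prop:reg}
Let $\epsilon\in[0,1]$ be rational. There is an open dense set $R_\epsilon\subset M$, each point of which has a neighborhood $U$ with a regular gauge $\mu$ such that, for all $q\in U$:
\begin{enumerate}
\item $\mu_q\le\nu_{q,\epsilon}$, and $\mu_q(V)<1$ if and only if $\nu_{q,\epsilon}(V)<1$;
\item if $\epsilon>0$, then $\mu_q=\nu_{q,\epsilon}$, and $|\nu_{q,\epsilon}|=|\nu^\cV_\epsilon|$ for a finite admissible $\cV\subset\mathfrak X_q$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\nu_q=\nu_{q,\epsilon}$. Put $\rho_0=\epsilon$. For $1\le j\le m$, let $\rho_j(q)$ be the infimum of $\max_{i\le j}\nu_q(V_i)$ over all $V_1,\dots,V_j$ that are linearly independent at $q$. These functions are upper semicontinuous, so by Baire's theorem their common continuity points are dense. It suffices to construct $U$ around such a point $p$.

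Let $\epsilon=a_1<\dots<a_k$ be the distinct values among $\rho_0(p)\le\dots\le\rho_m(p)$, and let $n_i$ be the largest $j$ with $\rho_j(p)=a_i$. Take $\eta>0$ such that distinct numbers in the list $1,a_i,a_i+a_j,a_i/2$ differ by more than $3\eta$. Choose successively $V_1,\dots,V_m$, independent at $p$, with $\nu_p(V_j)<\rho_j(p)+\eta$. On a neighborhood $U$ of $p$ they form a frame, and
\[\nu_q(V_j)<\rho_j(p)+\eta,\qquad\rho_j(q)>\rho_j(p)-\eta.\]
Let $E_i$ be spanned by $V_1,\dots,V_{n_i}$, and define $\mu_q$ accordingly.

By (G1), $\nu_q\le\mu_q+\eta$. Suppose that $\mu_q(V)=a_i$ with $i>1$. Then $V_1,\dots,V_{n_{i-1}},V$ are independent at points $q'$ arbitrarily close to $q$, and at these points $\nu_{q'}(V)>a_i-\eta$. By semicontinuity $\nu_q(V)\ge a_i-\eta$. As $\nu_q\geq a_1$, we conclude that $|\nu_q(V)-\mu_q(V)|\le\eta$ for all $V$. Thus $\mu_q$ satisfies the inequalities defining an $\epsilon$-gauge up to $3\eta$, and hence exactly. Therefore $\mu_q\le\nu_q\le\mu_q+\eta$, which gives (1).

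Now let $\epsilon>0$. For every $\eta'\in(0,\eta)$ there are $n_i$ germs, independent at $p$, on which $\nu_p<a_i+\eta'$. Since $\mu_p\le\nu_p$, they form a frame of $E_i$. Hence $\nu_p=\mu_p$ by (G1).

For a finite admissible $\cV$ containing the $V_j$, put $\kappa=\max_j\nu_\epsilon^\cV(V_j)/\mu_p(V_j)\ge1$. By (G1), $\nu_\epsilon^\cV\le\kappa\mu_p$ on $\cV$. The set $\cB$ where equality holds contains some $V_j$, and it is self-supporting for $\mu_p$. Indeed, consider a rule that is tight for $\mu_p$, with $V\in\cB$. If $\ell$ is a term active for $\nu^\cV_\epsilon$, then
\[\kappa\mu_p(V)=\nu_\epsilon^\cV(V)\le\ell(\nu_\epsilon^\cV)\le\kappa\,\ell(\mu_p)\le\kappa\mu_p(V).\]
So $\ell$ is active for $\mu_p$ and involves only elements of $\cB$.

If $\kappa>1$, then $\cB\cap\fZ_p=\emptyset$ and $\mu_p<1$ on $\cB$. By Lemma~\ref{lem:raise}, $(1+\eta_0\mathbf 1_\cB)\mu_p$ is then an $\epsilon$-gauge on $\cV$ for some $\eta_0>0$ independent of $\cV$, and so $\kappa\ge1+\eta_0$. But $\kappa\to1$ as $\cV$ increases, by Lemma~\ref{lem:basic}(1). Thus $\kappa=1$ for some $\cV$. This gives $|\nu_\epsilon^\cV|=|\nu_p|$ and, by \eqref{eq:persist} and (G1), $\nu_q=\mu_q$ near $p$. In particular the $\rho_j$ are constant near $p$, so the argument applies at all nearby points. This proves (2).
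\end{proof}

\section{Subelliptic estimates from finite sets of relations}\label{sec:3}
In this section $\cV$ is a finite admissible set at $p=0\in\RR^m$, the number $\epsilon\in(0,1]$ is rational, and $w=\nu^\cV_\epsilon$. Let $L_1,\dots,L_n$ be the elements of $\cV\cap\fZ_p$. We extend all germs to $\RR^m$ with coefficients that are bounded together with all their derivatives, leaving the $\partial_j$ unchanged. For a real vector field $X$ we denote by $e^Xu$ the composition of $u$ with the time one flow of $X$. We write $\|\cdot\|$ for the $L^2$ norm.

\begin{prop}\label{prop:mod}
There are a neighborhood $U$ of $0$ and $\theta,C>0$ with the following property. If $u\in\Co(U)$ and $\lambda\ge1$ satisfy
\[\|u\|\le1,\qquad\|L_ju\|\le\lambda^\epsilon,\qquad\|\partial_ju\|\le\lambda\qquad\text{for all }j,\]
then, for all real $X\in\cV$ and $|s|\le1$,
\begin{equation}\label{eq:mod}
\|e^{sX}u-u\|\le C\big(|s|\lambda^{w(X)}\big)^\theta .
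\end{equation}
\end{prop}

The proof takes up the next two subsections.

\subsection{A hypoelliptic operator attached to $w$}
Choose an integer $N\ge1$ such that $d=Nw$ is integer valued. Let $X_1,\dots,X_{n'}$ be the real elements of $\cV$, and put $d_i=d(X_i)\in[1,N]$. List the $L_j$ and the $\partial_j$ together as $D_1,D_2,\dots$, and attach to $D_j$ the positive integer $b_j=N\epsilon$ in the first case and $b_j=N$ in the second.

Let $\fg$ be the free real Lie algebra on generators $e_i$ of degree $d_i$, divided by the ideal spanned by the elements of degree $>N$. Let $\mathbf G$ be the corresponding simply connected group, and $\mathcal U(\fg)$ the complex enveloping algebra, with its grading. For a word $I=(i_1,\dots,i_k)$ set $|I|=d_{i_1}+\dots+d_{i_k}$, $X^I=X_{i_1}\cdots X_{i_k}$ and $e^I=e_{i_1}\cdots e_{i_k}$.

\begin{defn}
A germ $Q$ of a differential operator has the \emph{symbol} $\sigma\in\mathcal U(\fg)$ at the integer \emph{level} $a$, written $Q\sim_a\sigma$, if there are smooth germs $c_I,c_{j,I}$ with
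\begin{equation}\label{eq:symb}
Q=\sum_{|I|\le a}c_IX^I+\sum_j\sum_{|I|\le a-b_j}c_{j,I}X^ID_j,\qquad\sigma=\sum_{|I|=a}c_I(0)e^I.
\end{equation}
\end{defn}

A symbol need not be unique. Symbols at the same level can be added, and $D_j\sim_{b_j}0$. If $Q\sim_a\sigma$, then
\[fQ\sim_af(0)\sigma,\qquad X_iQ\sim_{a+d_i}e_i\sigma,\qquad Q\sim_{a'}0\ \text{ for }a'>a.\]
Let $Z\in\cV$ and $s\ge d^*(Z)$. Writing $Z=\re Z+i\im Z$, we obtain an element $z\in\fg^\CC$ of degree $s$, possibly zero, such that
\begin{equation}\label{eq:lie}
Q\sim_a\sigma\quad\Longrightarrow\quad ZQ\sim_{a+s}z\sigma\quad\text{and}\quad\bar ZQ\sim_{a+s}\bar z\sigma.
\end{equation}
We call $z$ the \emph{Lie symbol} of $Z$ at level $s$. Taking $Q=1$ gives $Z\sim_sz$ and $\bar Z\sim_s\bar z$. Finally, with $\cJ_a=\{\sigma\mid0\sim_a\sigma\}$, the sum $\cJ=\bigoplus_a\cJ_a$ is a graded left ideal of $\mathcal U(\fg)$, and $\cJ_0=0$.

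\begin{lem}\label{lem:level}
Each $V\in\cV$ has a symbol at level $d(V)$.
\end{lem}
\begin{proof}
Let $\tilde d(V)$ be the least $a\ge d(V)$ at which $V$ has a symbol. Then $d\le\tilde d\le d^*$, and $\tilde d(L_j)=N\epsilon$. Clearly $\tilde d$ obeys (G1). It obeys (G2) because $d$ does and, by \eqref{eq:lie}, $ZW$ has a symbol at level $d^*(Z)+\tilde d(W)$. It obeys (G3) because $\tilde d(\bar Z_k)\le d^*(Z_k)$. So $\tilde d/N$ is an $\epsilon$-gauge, and $\tilde d=d$ by maximality.
\end{proof}

\begin{lem}\label{lem:rock}
Let $v$ be a smooth vector of a unitary representation of $\mathbf G$. If $\cJ v=0$, then $\fg v=0$.
\end{lem}
\begin{proof}
First we note that, for $x\in\fg$,
\begin{equation}\label{eq:kill}
xv=0\quad\Longrightarrow\quad x\sigma v=0\ \text{ for all }\sigma\in\mathcal U(\fg).
\end{equation}
Indeed $x^k\sigma v=((\ad x)^k\sigma)v=0$ for large $k$, and $x$ is skew-symmetric.

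If $Q\sim_a\sigma$, the vector $\langle Q\rangle_a=\sigma v$ does not depend on the choice of $\sigma$. Set
\[\cB=\{V\in\cV\mid\langle V\rangle_{d(V)}\ne0\}.\]
Thus, for $a\ge d(V)$, we have $\langle V\rangle_a=0$ unless $a=d(V)$ and $V\in\cB$. We claim that $\cB$ is self-supporting. Take a tight rule with left side $a=d(V)$, and suppose that each active term involves an element outside $\cB$. We must show that $\langle V\rangle_a=0$.

For (G1), $\langle V\rangle_a=\sum f_j(0)\langle Z_j\rangle_a=0$.

For (G2), $V=ZW-WZ$. Let $z$ be the Lie symbol of $Z$ at level $s=d^*(Z)$, so that $\langle ZW\rangle_a=z\langle W\rangle_{a-s}$. If $\langle W\rangle_{a-s}\ne0$, then $W\in\cB$ and $d(W)=a-s$. Each of $Y=Z,\bar Z$ then either has $d(Y)<s$, or makes $d(Y)+d(W)$ active and so lies outside $\cB$. Hence $zv=\bar zv=0$, and \eqref{eq:kill} applies to $\re z$ and $\im z$. In either case $\langle ZW\rangle_a=0$. Likewise $\langle WZ\rangle_a=0$.

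For (G3), $V=\bar Z_k$. We have $d^*(Z_j)\le a$ for all $j$. Also $d^*(W)\le2a$, since $\bar W=W-\sum[Z_j,\bar Z_j]$. Let $z_j$ and $y$ be the Lie symbols of $Z_j$ and $W$ at the levels $a$ and $2a$. By assumption $z_jv=yv=0$. Moreover $\sum[z_j,\bar z_j]-y+\bar y\in\cJ$. Therefore
\[\sum_j\|\bar z_jv\|^2=-\sum_j([z_j,\bar z_j]v\,|\,v)=((\bar y-y)v\,|\,v)=0,\]
and $\langle V\rangle_a=\bar z_kv=0$. This proves the claim.

Since $D_j\sim_{b_j}0$, the set $\cB$ contains no $L_j$ and no $V$ with $w(V)=1$. By Lemma~\ref{lem:raise}, $(1+\eta\mathbf 1_\cB)w$ is an $\epsilon$-gauge for small $\eta>0$. As $w$ is the greatest one, $\cB$ is empty. In particular $e_iv=\langle X_i\rangle_{d_i}=0$ for all $i$.
\end{proof}

The algebra $\mathcal U(\fg)$ is Noetherian, so $\cJ$ has finitely many homogeneous generators $\sigma_j$, of degrees $k_j\ge1$. For a common multiple $K$ of the $k_j$, set
\[P=\sum_j(\sigma_j^*\sigma_j)^{K/k_j}\in\cJ_{2K}.\]
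If $Pv=0$ for a smooth vector $v$, then all $\sigma_jv=0$, and $v$ is invariant by Lemma~\ref{lem:rock}. The theorem of Helffer and Nourrigat \cite{HeN79} states that a homogeneous left invariant differential operator on a graded nilpotent group is hypoelliptic if it is injective on the smooth vectors of every nontrivial irreducible unitary representation. Hence $P$ is hypoelliptic, and so is its transpose ${}^tP=\bar P$.

\subsection{Lifting to $\mathbf G$}
We identify $\mathbf G$ with $\fg$ by the exponential map and denote the dilations by $g\mapsto t\cdot g$. An element $y\in\fg$ acts as a left invariant vector field, and $\tilde y$ is the corresponding right invariant one. Give $\fg$ a Euclidean norm for which the grading is orthogonal, and fix a ball $\Omega$, centered at $0$, containing the $e_i$.

\begin{lem}\label{lem:kernel}
There are $k,\psi\in\Co(\Omega)$ with $\int k\,dg=1$ such that, for all smooth $f$,
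\[\int k(g)\big(f(\tfrac12\cdot g)-f(g)\big)\,dg=\int\psi\,Pf\,dg.\]
\end{lem}
\begin{proof}
Hypoellipticity and the closed graph theorem give $\sup|f|\le C(\|Pf\|_{\mathcal C^r}+\|f\|_{L^2})$ on $\Co(\Omega)$, for some $r$. When the support of $f$ is small, the last term can be absorbed. The Hahn--Banach theorem then yields a distribution $\Gamma$ with ${}^tP\Gamma=\delta_0$ near $0$. It is smooth in a punctured neighborhood of $0$. After a cutoff, $\Gamma$ has compact support in $\Omega$ and ${}^tP\Gamma=\delta_0-k$, with $k\in\Co(\Omega)$. Since $P1=0$, we have $\int k\,dg=1$.

Define a distribution $\psi$ by $\langle\psi,f\rangle=\langle\Gamma,f(g)-2^{-2K}f(\frac12\cdot g)\rangle$. It satisfies the required identity because $P$ is homogeneous. The identity shows that ${}^tP\psi$ is smooth, and so $\psi$ is smooth.
\end{proof}

Let $\pi$ be the linear map on $\fg$ sending each iterated bracket of the $e_i$ of degree $\le N$ to the same bracket of the $X_i$. Put $\pi_tg=\pi(t\cdot g)$ and
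\[u_t(g,x)=(e^{\pi_tg}u)(x),\qquad g\in\Omega,\quad x\in\RR^m,\quad 0<t\le1.\]
The Jacobians of these flows are bounded above and below, so $\|u_t(g,\cdot)\|\le C\|u\|$. A differential operator in $g\in\Omega$, depending on the parameters $(t,x)$, will be called \emph{tame} if its coefficients and all their $g$-derivatives are uniformly bounded.

\begin{lem}\label{lem:lift}
There is $t_0\in(0,1]$ such that, for $t\le t_0$ and $y\in\fg$,
\[(t^{d_i}X_iu)_t=(e_i+tR_i)u_t,\qquad(\pi_ty)u_t=(\tilde y+tR_y)u_t,\]
where $\pi_ty$ acts on the variable $x$, and $R_i,R_y$ are tame vector fields independent of $u$.
\end{lem}
\begin{proof}
For $A=\pi_tg$ and $B=\pi_th$, Duhamel's formula reads
\[\frac{d}{d\tau}\Big|_{\tau=0}e^{A+\tau B}=e^A\int_0^1e^{-sA}Be^{sA}ds=\int_0^1e^{sA}Be^{-sA}ds\;e^A.\]
We have $A,B=O(t)$ and $[\pi_tg,\pi_th]=\pi_t[g,h]+O(t^{N+1})$. By Taylor's formula in $s$, the vector field $e^{\pm sA}Be^{\mp sA}$ therefore equals $\pi_t(e^{\pm s\ad g}h)+O(t^{N+1})$. These bounds hold with all derivatives in $(g,x)$. The value at $g$ of the vector field $y$ is the $h$ with $\int_0^1e^{-s\ad g}h\,ds=y$. For $\tilde y$ the sign in the exponent is reversed. Hence
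\[yu_t=\big((\pi_ty+O(t^{N+1}))u\big)_t,\qquad\tilde yu_t=\big(\pi_ty+O(t^{N+1})\big)u_t.\]
The $\partial_j$ are among the $X_i$, and $d_i\le N$. So each remainder has the form $t\sum_ir_it^{d_i}X_i$, with $r_i$ bounded with all derivatives in $(g,x)$. Letting $y$ run through the $e_i$, we get linear systems, with matrices $\mathrm{Id}+O(t)$, for the $(t^{d_i}X_iu)_t$ and for the $t^{d_i}X_i(u_t)$. Inverting them gives the first formula, and the second for $y=e_i$. Substitution in the remainder gives the second for all $y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mod}]
Let $U$ be the ball $|x|<\eta$. The constants below do not depend on the small number $\eta$. Put $\rho=\lambda^{1/N}$, so that $\|D_ju\|\le\rho^{b_j}$. For $0<t\le t_1=t_0/\rho$ let
\[\omega(t)=\sup_{g\in\Omega}\|u_t(g,\cdot)-u\|.\]

Since $P\in\cJ_{2K}$, we have an identity \eqref{eq:symb} with $Q=0$, $a=2K$ and $\sigma=P$. Apply it to $u$, multiply by $t^{2K}$, and lift. By Lemma~\ref{lem:lift}, and because $(c_I)_t=c_I(x)+O(t)$ with all $g$-derivatives, we obtain
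\[Pu_t=\sum_{|I|=2K}\big(c_I(0)-c_I(x)\big)e^I(u_t-u)+tRu_t+\sum_jR'_j(t^{b_j}D_ju)_t\]
with tame operators $R,R'_j$. The function $u_t-u$ vanishes for $|x|>\eta+Ct$. Integration by parts in $g$ thus gives, for each $\varphi\in\Co(\Omega)$,
\begin{equation}\label{eq:weak}
\Big\|\int\varphi\,Pu_t\,dg\Big\|\le C_\varphi\big(t\rho+\eta\,\omega(t)\big).
\end{equation}

Set $S_tu=\int k\,u_t\,dg$ and $f^t=S_{t/2}u-S_tu$. By Lemma~\ref{lem:kernel}, $f^t=\int\psi\,Pu_t\,dg$. As $\tilde y$ commutes with $P$, Lemma~\ref{lem:lift} shows that $(\pi_ty)f^t$ differs from $-\int(\tilde y\psi)Pu_t\,dg$ by $O(t)$ in $L^2$. Hence, for $y\in\Omega$,
\[\|f^t\|+\|(\pi_ty)f^t\|\le C\big(t\rho+\eta\,\omega(t)\big),\qquad\|(\pi_ty)S_tu\|\le C.\]
The first bound comes from \eqref{eq:weak}, and the second from Lemma~\ref{lem:lift} alone.

Now $u=S_{t_1}u+\sum_tf^t$, where $t$ runs through the numbers $2^{-j}t_1$, $j\ge0$. For any $f$ and $g\in\Omega$ we have $\|e^{\pi_sg}f-f\|\le C\min\{\|f\|,\|(\pi_sg)f\|\}$. If $s\le t$, then $\pi_sg=\frac st\,\pi_ty$ for some $y\in\Omega$. Therefore, for $s\le t_1$,
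\[\omega(s)\le Cs\rho+C\sum_t\min\{1,s/t\}\big(t\rho+\eta\,\omega(t)\big).\]
The number $H=\sup_{t\le t_1}(t\rho)^{-1/2}\omega(t)$ is finite, since $u$ is smooth. The last inequality gives $H\le C+C\eta H$. We fix $\eta$ so small that $C\eta\le\frac12$. Then $\omega(t)\le C(t\rho)^{1/2}$ for $t\le t_1$, and this is trivially true for $t_1\le t\le1$. Taking $g=\pm e_i$ and $t^{d_i}=|s|$, we get \eqref{eq:mod} with $\theta=\frac1{2N}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We show that
\begin{itemize}
\item[(a)] if $\kappa=|w|<1$, then $\fZ$ is subelliptic at $p$ with gain $\epsilon/\kappa$;
\item[(b)] every real $X\in\cV$ with $w(X)<1$ is enthralled at $p$.
\end{itemize}
By Lemma~\ref{lem:basic}, these imply parts (1) and (3) of the theorem. For part (2) take a rational $\epsilon\in(0,\delta)$; then $\kappa\le\epsilon/\delta<1$, and (a) applies.

Let $0\in U'\Subset U$, and let $\chi\in\Co(U)$, with $0\le\chi\le1$, be equal to $1$ near $\overline{U'}$. Take $u\in\Co(U')$ with $\|u\|=1$, and let $u=\sum_{k\ge0}\Delta_ku$ be its Littlewood--Paley decomposition. Put
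\[u^k=\chi\Delta_ku,\qquad\alpha_k=\|\Delta_ku\|,\qquad\beta_k=\sum_j\|L_ju^k\|.\]
We use the standard bounds $\|u^k-\Delta_ku\|_1\le C4^{-k}$ and $\sum_k\|[\Delta_k,Z]u\|^2\le C$, for $Z\in\cV$. They show that $\sum_k(\alpha_k^2+\beta_k^2)$ is dominated by the right hand side of \eqref{eq:sub}. When $\alpha_k\ne0$, Proposition~\ref{prop:mod} applies to $u^k/\alpha_k$ with
\[\lambda_k=\max\{C_02^k,(\beta_k/\alpha_k)^{1/\epsilon}\},\]
for a fixed constant $C_0\geq1$.

For (a), take $k\ge1$ and $s=c2^{-k}$ with a small $c>0$. By Plancherel's theorem and \eqref{eq:mod},
\[\alpha_k\le C\sum_j\|(e^{s\partial_j}-1)\Delta_ku\|\le C(2^{-k}\lambda_k^\kappa)^\theta\alpha_k+C4^{-k}.\]
So either $\alpha_k\le C4^{-k}$ or $\lambda_k\ge c2^{k/\kappa}$. For large $k$, the second alternative forces $2^{k\epsilon/\kappa}\alpha_k\le C\beta_k$. Since $\epsilon/\kappa\le1$, summing the squares gives (a).

For (b), take $\gamma>0$ with $\gamma\le\epsilon$ and $2\gamma\le\theta(1-w(X))$. If $\beta_k\ge2^{k\epsilon}\alpha_k$, then $\|Xu^k\|\le C2^k\alpha_k\le C2^{k(1-\gamma)}\beta_k$. Otherwise $\lambda_k=C_02^k$. With $s=2^{-k(1+\gamma)}$, Taylor's formula and \eqref{eq:mod} then give
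\[\|Xu^k\|\le s^{-1}\|e^{sX}u^k-u^k\|+Cs4^k\alpha_k\le C2^{k(1-\gamma)}\alpha_k.\]
Summing, we obtain \eqref{eq:ent} with the exponent $\gamma$.\qed

\section{Pseudoconvex frames and necessary conditions}\label{sec:4}
\begin{defn}
A \emph{weighted frame of exponent $\epsilon>0$} on an open set $U$ is a frame $Z_1,\dots,Z_m$ of $T^\CC U$, with numbers $\epsilon\le a_j\le s_j\le1$, such that:
\begin{itemize}
\item[(F1)] on $U$, the elements of $\fZ$ are combinations of the $Z_j$ with $a_j=\epsilon$;
\item[(F2)] for each $s$, the bundle $F_s$ spanned by the $Z_j$ with $s_j\le s$ is invariant under conjugation;
\item[(F3)] $[Z_i,Z_j]$ is a combination of the $Z_l$ with $s_l\le s_i+s_j$ and $a_l\le\max\{a_i+s_j,\,s_i+a_j\}$.
\end{itemize}
\end{defn}

Let $F_{<s}$ be spanned by the $Z_j$ with $s_j<s$. For $q\in U$, the bracket makes $\bigoplus_sF_s(q)/F_{<s}(q)$ the complexification of a real graded nilpotent Lie algebra $\fn=\bigoplus_s\fn_s$. Let $z_j\in\fn^\CC_{s_j}$ be the class of $Z_j(q)$, and put $r_j=s_j-a_j$. By (F3), the $z_j$ with $r_j>0$ span a graded complex subalgebra $\fq=\bigoplus_s\fq_s$.

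\begin{defn}
The weighted frame is \emph{pseudoconvex at $q$} if for each $s$ with $\fq_s\ne0$ there is a real linear form $\xi_s$ on $\fn_{2s}$, vanishing on $\fq_{2s}$, with $-i\xi_s([z,\bar z])>0$ for all $z\in\fq_s\setminus\{0\}$.
\end{defn}

\subsection{Test functions}
\begin{prop}\label{prop:test}
Consider a weighted frame of exponent $\epsilon$ that is pseudoconvex at $q$. Let $X$ be a real section of $F_s$ with $X(q)\notin F_{<s}$, and suppose that \eqref{eq:ent} holds near $q$ with an exponent $\delta\in(0,1]$.
\begin{enumerate}
\item If $\delta=1$, then $s\le\epsilon$.
\item If $s=1$, then $\delta\le\epsilon$.
\end{enumerate}
In particular, if $\max_js_j=1$, then no gain larger than $\epsilon$ is possible at $q$.
\end{prop}
\begin{proof}
For each small $\gamma>0$ and all large $\lambda$ we construct test functions $u$, with supports shrinking to $q$, such that $\|u\|_0=1$ and
\begin{equation}\label{eq:test}
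\|Lu\|_0\le C_L\lambda^{\epsilon+\gamma}\ \ (L\in\fZ),\qquad\|Xu\|_0\ge c\lambda^s,\qquad\|u\|_2\le C\lambda^{2+2\gamma}.
\end{equation}
This gives (1). If $s=1$, the inequality $\|Xu\|_0^{2-\delta}\le C\|Xu\|_{\delta-1}\|Xu\|_1^{1-\delta}$ yields $\|Xu\|_{\delta-1}\ge c\lambda^{\delta-2\gamma}$, and (2) follows.

\emph{Rescaling.} Choose a real frame $Y_1,\dots,Y_m$ near $q$ such that each $F_s$ is spanned by the $Y_j$ with $s_j\le s$. It identifies $\fn$ with $\RR^m$. We pull back by the map
\[y\mapsto\exp\Big(\sum_j\lambda^{-s_j}y_jY_j\Big)(q),\]
and denote by $\hat Y_j$, $\hat Z_j$, $\hat X$ the pullbacks of $\lambda^{-s_j}Y_j$, $\lambda^{-s_j}Z_j$, $\lambda^{-s}X$. The structure functions $\hat c^{\,l}_{ij}$ of the frame $\hat Y_j$ converge with all derivatives to the structure constants of $\fn$. The error is $O(\lambda^{-\gamma_0})$, where $\gamma_0>0$ depends only on the $s_j$. Since the Euler field $\mathcal E=\sum y_j\partial_{y_j}$ equals $\sum y_j\hat Y_j$, the dual coframe $\vartheta^l$ satisfies
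\[\mathcal L_{\mathcal E}\vartheta^l=dy_l-\sum_{i,j}y_i\hat c^{\,l}_{ij}\vartheta^j.\]
This is a linear differential equation along the rays from $0$, which determines the $\vartheta^l$ from the $\hat c^{\,l}_{ij}$. Hence, on a fixed ball, the $\hat Z_j$ converge in the same sense to the left invariant vector fields $z_j$ of the group $\exp\fn$, in exponential coordinates. Likewise $\hat X$ converges to a nonzero real left invariant vector field.

\emph{The model phase.} Extend each $\xi_s$ by zero to $\fn$, put $\xi_s=0$ if $\fq_s=0$, and let $\xi=\sum_sR^{s^2}\xi_s$. For $z=\sum_sR^{-s^2/2}z^{(s)}$ with $z^{(s)}\in\fq_s$,
\[\xi([z,\bar z])=\sum_{s,s'}R^{-(s-s')^2/4}\,\xi_{(s+s')/2}([z^{(s)},\bar z^{(s')}]).\]
Fix $R$ so large that $-i\xi([z,\bar z])$ is positive definite on $\fq$. As $\xi(\fq)=0$, the subalgebra $\fq$ is isotropic for the form $\xi([\cdot,\cdot])$. So $\fq\cap\bar\fq=0$, and this form is nondegenerate on $\fq\oplus\bar\fq$. Decompose $y\in\fn$ as $z+\bar z+y'$, with $z\in\fq$ and $y'$ orthogonal to $\fq\oplus\bar\fq$ for this form, and set
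\[\phi(y)=\xi(y)+\tfrac12\xi([z,\bar z])+i|y'|^2.\]
Then $\im\phi$ is a positive definite quadratic form. For $z\in\fq$ and $v\in\fn^\CC$, the Hessian is $\phi''(v,z)=\frac12\xi([z,v])$. Therefore
\begin{equation}\label{eq:jet}
(z\phi)(0)=0,\qquad(vz\phi)(0)=\phi''(v,z)+\tfrac12\xi([v,z])=0.
\end{equation}

\emph{The true phase.} Let $0<\gamma<\gamma_0$, and take an integer $K\ge\max\{2,2/\gamma\}$. Number the frame so that $r_1\ge\dots\ge r_m$. Call a word $I=(i_1,\dots,i_k)$ \emph{ordered} if $i_1\ge\dots\ge i_k$. The values $(\hat Z^Ih)(0)$, for the ordered words of length $\le K$, are coordinates on the space of $K$-jets. Let $h=h_\lambda$ be the polynomial of degree $\le K$ for which they equal $(z^I\phi)(0)$ when $k\le2$, and vanish when $k>2$. Then $h_\lambda=h_\infty+O(\lambda^{-\gamma_0})$, where $h_\infty=\phi+O(|y|^3)$.

We claim that, for all words with $1\le k\le K$,
\begin{equation}\label{eq:word}
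(\hat Z_{i_1}\cdots\hat Z_{i_k}h)(0)=O(\lambda^{-r_{i_k}}).
\end{equation}
For ordered words this follows from \eqref{eq:jet}. We proceed by induction on $k$. Exchanging two adjacent letters, neither of them the last, changes the left side by a bounded combination of shorter words with the same last letter. This proves \eqref{eq:word} when the last letter is the smallest. Otherwise we may assume that the word ends in $(i,j)$, where $i$ is the smallest letter, so that $r_i\ge r_j$. Exchange these two. The new word contributes $O(\lambda^{-r_i})$. The commutator produces shorter words ending in a letter $l$, with coefficients $O(\lambda^{s_l-s_i-s_j})$. They contribute $O(\lambda^{a_l-s_i-s_j})$, which is $O(\lambda^{-r_j})$ by (F3). This proves the claim. By Taylor's formula it implies
\begin{equation}\label{eq:eik}
|\hat Z_jh(y)|\le C(\lambda^{-r_j}+|y|^K).
\end{equation}

\emph{Conclusion.} Put $\tau=\lambda^\gamma$ and $u=\chi e^{i\tau h}$. Here $\chi=1$ near $0$, and $\chi$ is supported in a small ball on which $\im h_\infty$ is comparable to $|y|^2$. As $\tau(h_\lambda-h_\infty)$ is bounded, \eqref{eq:eik} gives, in $L^2(dy)$,
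\[\|\hat Z_ju\|\le C\tau(\lambda^{-r_j}+\tau^{-K/2})\|u\|\le C\lambda^{\gamma-r_j}\|u\|.\]
There is a real linear function $\ell$ with $\hat X\ell\ge1$ near $0$ for all large $\lambda$. If the ball is small enough, integrating $(\hat X\ell)|u|^2$ by parts gives $\|u\|\le C\|\hat Xu\|$. Transport $u$ to $M$ and normalize it. Then $\|Z_ju\|_0\le C\lambda^{a_j+\gamma}$ and $\|Xu\|_0\ge c\lambda^s$. Each derivative on $M$ costs at most a factor $C\lambda\tau$. Together with (F1), this gives \eqref{eq:test}.
\end{proof}

\subsection{From regular gauges to pseudoconvex frames}
\begin{lem}\label{lem:frame}
Let $\mu$ be a regular gauge on $U$, with values in $[\epsilon,1]$, $\epsilon>0$, and equal to $\epsilon$ on $\fZ$. Then every nonempty open subset of $U$ contains a point $q$ near which there is a weighted frame of exponent $\epsilon$, pseudoconvex at $q$, such that for $s\geq\epsilon$ the sections of $F_s$ are the vector fields with $\mu^*\le s$.
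\end{lem}
\begin{proof}
Let $E_{\le a}$ and $E_{<a}$ be the bundles whose nonzero germs of sections are those with $\mu\le a$ and $\mu<a$. Passing to a smaller open set, we may assume that all $E_{\le a}\cap\bar E_{\le b}$ have constant rank. Put $F_s=E_{\le s}\cap\bar E_{\le s}$. For each pair $a\le s$, choose a local frame of a complement of $(E_{<a}\cap F_s)+(E_{\le a}\cap F_{<s})$ in $E_{\le a}\cap F_s$, and give its members the weights $(a,s)$. Together they form a frame adapted to both flags. It satisfies (F1) and (F2), and (F3) follows from (G2) and \eqref{eq:star}.

Fix $s$, and let $Z_{j_1},\dots,Z_{j_k}$ be the members with $a_j<s_j=s$. Assume that $k\ge1$. The sum $H=E_{<2s}+\bar E_{<2s}$ is a bundle containing $F_{<2s}$, and hence $F_s$. For $V=\sum v^lZ_{j_l}$, the class of $-i[V,\bar V](q)$ modulo $H$ is therefore a vector valued Hermitian form $B_q(v(q))$. In a local trivialization, $q\mapsto B_q$ is a smooth map into a finite dimensional space.

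Let $\Sigma$ be the set of forms $B$ for which $B(v_1)+\dots+B(v_k)=0$ has a solution with $\sum|v_l|^2=1$. It is closed and semialgebraic. By semialgebraic choice and stratification (see \cite{BCR}), $\Sigma$ is a finite union of embedded smooth submanifolds, on each of which a solution can be chosen smoothly in $B$.

Suppose that $B_q\in\Sigma$ on a nonempty open set. The preimages of these submanifolds are locally closed and finite in number, so one of them has interior points. There we obtain smooth combinations $V_1,\dots,V_k$ of the $Z_{j_l}$, not all zero, such that $\sum[V_l,\bar V_l]$ is a section of $H$. Being purely imaginary, it equals $W-\bar W$ with $\mu(W)<2s$. Since $\mu(V_l)<s$, rule (G3) gives $\mu^*(V_l)<s$ for all $l$. This is impossible, because the $Z_{j_l}$ are independent modulo $F_{<s}$.

So there is a point $q$ at which $B_q\notin\Sigma$ for each of the finitely many relevant $s$. By the spectral theorem, every sum of values of $B_q$ at unit vectors is a sum of $k$ values at vectors that are not all zero. Hence the convex hull of $\{B_q(v)\mid|v|=1\}$ is a compact set that misses $0$. A separating real covector vanishes on $H(q)$, and so induces a form $\xi_s$ on $\fn_{2s}$ with the required properties.
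\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:basic}, the sets $\{\eZ>\epsilon\}$ are open. Let $M'$ consist of the $p\in R_0$ such that either $\eZ$ vanishes near $p$, or $p\in R_\epsilon$ for some rational $\epsilon$ with $0<\epsilon<\eZ(p)$. This set is open and dense.

Let $p\in M'$. We begin with (2). Let $\mu$ be the regular gauge near $p$ given by Proposition~\ref{prop:reg} for $\epsilon=0$. By \eqref{eq:star}, the bundle $E_{<1}$ is invariant under conjugation. Its real sections are the real germs with $\nu_{q,0}<1$, and they are enthralled by Theorem~\ref{thm:A}. Suppose that a real germ $X$ at $p$ is not a section of $E_{<1}$, and satisfies \eqref{eq:ent} on a neighborhood $U$ with an exponent $\delta>0$. On some nonempty open subset of $U$, the values of $X$ lie outside $E_{<1}$. Apply Lemma~\ref{lem:frame} there to the regular gauge $\max\{\mu,\delta/2\}$. Proposition~\ref{prop:test}(2) then gives $\delta\le\delta/2$, a contradiction.

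If $\eZ(p)=0$, then $|\nu_{p,0}|=1$. By (2), some real germ is not enthralled, so $\fZ$ is not subelliptic at $p$.

Otherwise $p\in R_\epsilon$ with $0<\epsilon<\eZ(p)$. Near $p$, the $\nu_{q,\epsilon}$ form a regular gauge $\mu$ with $\kappa=|\mu|<1$. By Lemma~\ref{lem:basic}(3), $\eZ=\epsilon/\kappa$ near $p$. This gain is achieved, by Proposition~\ref{prop:reg}(2) and statement (a) of \S\ref{sec:3}. It cannot be improved, by Lemma~\ref{lem:frame} applied to $\mu/\kappa$ and Proposition~\ref{prop:test}.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:C}]
Let $p\in M'$ and $\eZ(p)>0$. We have just seen that $\eZ(p)=\epsilon/|w|$, where $w=\nu^\cV_\epsilon$, $\cV$ is finite, $\epsilon$ is rational and $|w|<1$. So $\eZ(p)$ is rational.

Suppose that $\eZ(p)>\frac13$, so that $w/\epsilon$ has values in $[1,3)$. An active term of a tight rule gives an equation $c=a$, $c=a+b$ or $2c=a$ among these values. In this range, their fractional parts satisfy the same equation. Hence adding to $w$ a small positive multiple of the fractional part of $w/\epsilon$ produces an $\epsilon$-gauge. By maximality $w/\epsilon$ is integer valued, and $\eZ(p)\in\{\frac12,1\}$.

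Finally, the regular gauge $\nu_{p,\epsilon}$ has values $a_1<\dots<a_k$ with $k\le m+1$. Consider the cone of all positive $(a'_i)$ that satisfy those of the inequalities $a_i\le a_j$, $a_i\le a_j+a_l$, $2a_i\le a_j$ which hold for $(a_i)$. Replacing the $a_i$ by the $a_i'$ again gives a gauge. So $\eZ(p)$ is the minimum of $a'_1/a'_k$ on this cone, and for each $m$ there are finitely many such cones.
\end{proof}

\section{Applications to homogeneous \texorpdfstring{$CR$}{CR} manifolds}\label{sec:5}
In the examples below, $M$ is a Euclidean space, and $\fZ$ is the distribution of $(0,1)$ vector fields of a $CR$ structure, generated by commuting vector fields $L_0,\dots,L_n$. Each example has the following properties.
\begin{itemize}
\item[(i)] The $L_j$ belong to a global frame, closed under conjugation, which is a homogeneous basis of a graded Lie algebra. Conjugate members have the same degree. The lowest degree is $1$, and the highest is denoted by $D$.
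\item[(ii)] The $L_j$ of degree $>1$ have distinct degrees, and for each of them $\frac1{2i}[L_j,\bar L_j]$ is a real member of the frame.
\end{itemize}
The real vector fields of these algebras have triangular polynomial form, and so are complete. Thus $M$ is a nilpotent Lie group with a left invariant $CR$ structure. When we list the brackets of a frame, those not obtained from the list by conjugation or antisymmetry are zero.

\begin{lem}\label{lem:upper}
Under \textup{(i)} and \textup{(ii)}, no gain larger than $1/D$ is possible at any point. On every open set, the elements of $\mathbb A_\fZ$ are combinations of the members of degree $1$.
\end{lem}
\begin{proof}
Give each member of the frame the weight $s=\deg/D$. Put $a=1/D$ for the $L_j$, and $a=s$ for the other members. In (F3), the condition on $a_l$ follows from that on $s_l$ unless both vector fields are among the $L_j$, and these commute. So we have a weighted frame of exponent $1/D$. By (ii) it is everywhere pseudoconvex, and Proposition~\ref{prop:test} applies.
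\end{proof}

\subsection{The conjecture on enthralled vector fields}
\begin{thm}\label{thm:counter}
There is a homogeneous $CR$ manifold, of $CR$ dimension $2$ and $CR$ codimension $4$, on which $\fZ$ is everywhere subelliptic with optimal gain $\frac15$, while $\mathfrak T_\fZ$ spans the tangent space at no point. Hence there is no nonempty open set on which $\mathfrak T_\fZ$ contains all enthralled real vector fields.
\end{thm}
\begin{proof}
On $\CC^3_{\zeta,z,w}\times\RR^2_{t,x}$ put $T=\partial_t$, $S=\partial_x$, and
\[L_0=\partial_{\bar\zeta},\qquad L_1=\partial_{\bar z}-izT+\zeta(\partial_{\bar w}+\bar zS)+\zeta^2T,\qquad B=\partial_{\bar w}+\bar zS+2\zeta T.\]
The brackets are
\[[\bar L_0,L_1]=B,\qquad[\bar L_0,B]=2T,\qquad[L_1,\bar L_1]=2iT,\qquad[L_1,B]=S.\]
So (i) and (ii) hold, with the degrees $1,2,3,4,5$ for $L_0,L_1,B,T,S$.

Let $\nu$ be a gauge on a finite admissible set containing the frame and its brackets. Put $e=\nu(\fZ)$ and $y=\max\{e,\nu^*(L_1)\}$. From \eqref{eq:star} we get successively
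\[\nu^*(L_0)\le e,\quad\nu^*(B)\le e+y,\quad\nu(T)\le2e+y,\quad2y\le2e+y,\quad\nu(S)\le e+2y.\]
Thus $y\le2e$ and $|\nu|\le5e$. By Theorem~\ref{thm:A}(2) and Lemma~\ref{lem:upper}, the optimal gain is $\frac15$ everywhere.

By Lemma~\ref{lem:upper} again, the elements of $\mathbb A_\fZ$ are combinations of $L_0$ and $\bar L_0$. Brackets with them preserve the sections of the bundle spanned by all members of the frame except $S$. This bundle contains $\fZ+\bar\fZ$, and hence $\mathfrak T_\fZ$.
\end{proof}

The condition of \cite{NP} also fails here. Indeed, the real and imaginary parts of the $Z_j$ of Remark~\ref{rmk:NP} lie in $\mathbb A_\fZ$ (see \cite[\S2]{AHNP}). So these $Z_j$, and then $W$, are multiples of $L_0$.

\subsection{The possible gains}
\begin{prop}\label{prop:sharp}
For each $h\ge1$ there is a homogeneous $CR$ manifold, of $CR$ dimension $2$, which satisfies the hypothesis of Corollary~\ref{cor:h} and has optimal gain $\frac1{2h}$ at every point.
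\end{prop}
\begin{proof}
On $\CC^{h+1}\times\RR$, with coordinates $\zeta,z,w_1,\dots,w_{h-1},t$, put $T=\partial_t$ and
\[L_0=\partial_{\bar\zeta},\qquad L_1=\partial_{\bar z}-izT+\sum_{j=1}^{h-1}\zeta^j\partial_{\bar w_j}+\zeta^hT,\qquad B_j=(\ad\bar L_0)^jL_1.\]
Then $B_h=h!\,T$ and $[L_1,\bar L_1]=2iT$. The vector fields $L_0,L_1,B_1,\dots,B_{h-1}$, their conjugates and $T$ form a frame. As $\re L_0,\im L_0\in\mathbb A_\fZ$, Corollary~\ref{cor:h} applies. Properties (i) and (ii) hold with $\deg L_0=1$, $\deg L_1=h$, $\deg B_j=h+j$ and $D=\deg T=2h$. Lemma~\ref{lem:upper} completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:C}]
The gain $1$ occurs on $\CC$, and $\frac12$ in Proposition~\ref{prop:sharp}. For $\frac13$, take $L_0=\partial_{\bar\zeta}$ and $L_1=\partial_{\bar z}+\zeta\partial_{\bar w}+\zeta^2\partial_t$ on $\CC^3\times\RR$. Give $L_0,L_1,[\bar L_0,L_1],\partial_t$ the degrees $1,1,2,3$. Since $[L_j,\bar L_j]=0$, we get $|\nu|\le3\nu(\fZ)$ from \eqref{eq:star}, and we conclude as in Theorem~\ref{thm:counter}.

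Now let $D>3$ be rational. Write $D=2+2n/b$, with integers $n,b$ such that $b$ is even and $4\le b\le2n-6$. Put $\alpha=n-\frac b2-2$ and $\beta=\alpha+4$. Then $1\le\alpha<\beta\le n$ and $\alpha+\beta=2n-b$. Take complex coordinates $z_0,\dots,z_n,w,w'$ and real coordinates $t_1,\dots,t_n$. With $T_j=\partial_{t_j}$, set $L_0=\partial_{\bar z_0}$, $L_1=\partial_{\bar z_1}-iz_1T_1$ and, for $2\le j\le n$,
\[L_j=\partial_{\bar z_j}-iz_jT_j+z_{j-2}T_{j-1}+\delta_{j\beta}\big(z_0\partial_{\bar w}+z_\alpha\partial_{\bar w'}+z_0z_\alpha T_n\big).\]
These vector fields commute, because their coefficients are holomorphic in $z$. Put $B=\partial_{\bar w}+z_\alpha T_n$ and $B'=\partial_{\bar w'}+z_0T_n$. The brackets are
\begin{gather*}
[L_j,\bar L_j]=2iT_j\quad(1\le j\le n),\qquad[\bar L_{j-1},L_{j+1}]=T_j\quad(1\le j<n),\\
[\bar L_0,L_\beta]=B,\qquad[\bar L_\alpha,L_\beta]=B',\qquad[\bar L_\alpha,B]=[\bar L_0,B']=T_n.
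\end{gather*}
Properties (i) and (ii) hold, with highest degree $D$, if we set
\[\deg L_j=1+\tfrac jb,\quad\deg T_j=2+\tfrac{2j}b,\quad\deg B=2+\tfrac\beta b,\quad\deg B'=2+\tfrac{\alpha+\beta}b.\]

Let $\nu$ be a gauge on a finite admissible set containing the frame and its brackets. Put $e=\nu(\fZ)$ and $y_j=\max\{e,\nu^*(L_j)\}$. By \eqref{eq:star},
\[y_0=e,\qquad2y_j\le y_{j-1}+y_{j+1}\quad(1\le j<n),\qquad2y_n\le y_0+y_\alpha+y_\beta.\]
Write $y_n=e+n\sigma$. By convexity $y_j\le e+j\sigma$, and the last inequality then gives $b\sigma\le e$. Hence $\nu^*\le e\cdot\deg$ on the $L_j$, and therefore on the whole frame. Thus $|\nu|\le De$. By Theorem~\ref{thm:A}(2) and Lemma~\ref{lem:upper}, the optimal gain is $1/D$ at every point.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHNP} A.~Altomani, C.~D.~Hill, M.~Nacinovich and E.~Porten, \emph{Complex vector fields and hypoelliptic partial differential operators}, Ann. Inst. Fourier \textbf{60} (2010), 987--1034.

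\bibitem{AMY} I.~Androulidakis, O.~Mohsen and R.~Yuncken, \emph{A pseudodifferential calculus for maximally hypoelliptic operators and the Helffer--Nourrigat conjecture}, arXiv:2201.12060.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{Ch} M.~Christ, \emph{A remark on sums of squares of complex vector fields}, arXiv:math/0503506.

\bibitem{DH} M.~Derridj and B.~Helffer, \emph{Subelliptic estimates for some systems of complex vector fields: quasihomogeneous case}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2607--2630.

\bibitem{HeN79} B.~Helffer and J.~Nourrigat, \emph{Caract\'erisation des op\'erateurs hypoelliptiques homog\`enes invariants \`a gauche sur un groupe de Lie nilpotent gradu\'e}, Comm. Partial Differential Equations \textbf{4} (1979), 899--958.

\bibitem{HeN85} B.~Helffer and J.~Nourrigat, \emph{Hypoellipticit\'e maximale pour des op\'erateurs polyn\^omes de champs de vecteurs}, Progr. Math. 58, Birkh\"auser, Boston, 1985.

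\bibitem{HiN} C.~D.~Hill and M.~Nacinovich, \emph{A weak pseudoconcavity condition for abstract almost CR manifolds}, Invent. Math. \textbf{142} (2000), 251--283.

\bibitem{H60} L.~H\"ormander, \emph{Differential operators of principal type}, Math. Ann. \textbf{140} (1960), 124--146.

\bibitem{H66} L.~H\"ormander, \emph{Pseudo-differential operators and non-elliptic boundary problems}, Ann. of Math. \textbf{83} (1966), 129--209.

\bibitem{H67} L.~H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem{H85} L.~H\"ormander, \emph{The analysis of linear partial differential operators IV}, Springer, Berlin, 1985.

\bibitem{JT} J.-L.~Journ\'e and J.-M.~Tr\'epreau, \emph{Hypoellipticit\'e sans sous-ellipticit\'e: le cas des syst\`emes de $n$ champs de vecteurs complexes en $(n+1)$ variables}, S\'eminaire \'Equations aux D\'eriv\'ees Partielles 2005--2006, \'Ecole Polytechnique, Palaiseau.

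\bibitem{Ko} J.~J.~Kohn, \emph{Hypoellipticity and loss of derivatives}, Ann. of Math. \textbf{162} (2005), 943--986.

\bibitem{Mo} O.~Mohsen, \emph{Microlocal maximal hypoellipticity from the geometric viewpoint: I}, arXiv:2601.22122.

\bibitem{NP} M.~Nacinovich and E.~Porten, \emph{Weak $q$-concavity conditions for $CR$-manifolds}, arXiv:1611.02553.

\bibitem{NSW} A.~Nagel, E.~M.~Stein and S.~Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. \textbf{155} (1985), 103--147.

\bibitem{RS} L.~P.~Rothschild and E.~M.~Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. \textbf{137} (1976), 247--320.
\end{thebibliography}
\end{document}
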